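\documentclass[12pt]{article}
\usepackage[many]{tcolorbox}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3.5cm,bottom=3.5cm]{geometry}
\tcbset{enhanced,breakable,arc=0mm,colframe=white,colback=black!10!white}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
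\newcommand{\cK}{\mathcal{K}}
\newcommand{\Du}{\mathrm{D}\uu}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dxt}{\,\mathrm{d}x\,\mathrm{d}\tau}
\newcommand{\td}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iQ}{\int_{\Omega_t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{A short existence proof for the three-dimensional Peterlin viscoelastic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Brunk, Lu and Luk\'a\v{c}ov\'a-Medvid'ov\'a on global weak dissipative solutions of the three-dimensional Peterlin model. After a change of the equations outside the cone of positive semi-definite matrices, one ordinary Galerkin approximation converges. Positivity and the free energy inequality are then derived for the limit from a single chain rule. No parabolic regularity is used.
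\end{abstract}

\tableofcontents

\section{Introduction}

Dilute polymer solutions respond to deformation both viscously and elastically. Their macroscopic state is described by a velocity $\uu$ and a conformation tensor $\CC$, the second moment of the end-to-end vector of the molecules. Peterlin \cite{Peterlin} closed the equation for this moment by letting the stiffness of a molecule depend only on the mean square length $\tr\CC$. A second moment has to be positive semi-definite, and this constraint is the main obstacle in constructing solutions.

We are concerned with the diffusive Peterlin system
\begin{tcolorbox}
\begin{equation}\label{eq:model}
\begin{aligned}
\p_t\uu+(\uu\cdot\na)\uu&=\dv(\eta\Du)-\na p+\dv\TT,\qquad \dv\uu=0,\qquad \TT=(\tr\CC)\,\CC,\\
\p_t\CC+(\uu\cdot\na)\CC&=(\na\uu)\CC+\CC(\na\uu)^\top+\Phi(\tr\CC)\I-\chi(\tr\CC)\CC+\e\Delta\CC.
\end{aligned}
\end{equation}
\end{tcolorbox}
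\noindent
The constants $\eta,\e>0$ and $a\ge0$ are given, $\Phi(s)=s+a$, $\chi(s)=s^2+a|s|$, and $\Du$ is the symmetric part of $\na\uu$. The fluid fills a bounded Lipschitz domain $\Omega\subset\R^3$, and we prescribe
\begin{equation}\label{eq:bc}
(\uu,\CC)|_{t=0}=(\uu_0,\CC_0),\qquad \uu|_{\p\Omega}=\mathbf 0,\qquad \p_n\CC|_{\p\Omega}=\mathbf 0 .
\end{equation}

Weak solutions of the diffusive Peterlin model were constructed in two dimensions by Luk\'a\v{c}ov\'a-Medvid'ov\'a, Mizerov\'a and Ne\v{c}asov\'a \cite{LMN}. More general constitutive laws were treated by the same authors and Renardy \cite{LMNR}. The three-dimensional theorem considered here is due to Brunk, Lu and Luk\'a\v{c}ov\'a-Medvid'ov\'a \cite[Theorem 3.2]{BLL}. Their estimates require $\CC\ge0$, which a Galerkin projection destroys. Following \cite{LMNR}, they therefore discretize only the velocity, and each approximation is a system of ordinary differential equations coupled to a nonlinear parabolic system. This route needs the global classical solvability of that system, the positive definiteness of its solutions, and a further argument showing that definiteness survives the limit.

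For related models positivity has been obtained through an extra regularization parameter. Barrett and Boyaval \cite{BB11} replace the tensor by $\max(\CC,\delta)$ in the stress and in the stretching terms of the Oldroyd-B model. They regularize the logarithm in the free energy of \cite{HL} accordingly and let $\delta\to0$ along a family of approximate solutions; see also Barrett, Lu and S\"uli \cite{BLS}. Bathory, Bul\'i\v{c}ek and M\'alek \cite{BBM} treat a three-dimensional rate-type model by a regularization involving the smallest eigenvalue, and test with the inverse tensor after a first Galerkin limit.

Our purpose is to show that for \eqref{eq:model} the approximations need be neither smooth nor positive, and that no regularization parameter is needed in the equations. We modify the system once, and only at matrices with a negative eigenvalue. The modified system has a quartic damping on all symmetric matrices, so it can be solved exactly like the Navier-Stokes equations. Testing its weak solution with a bounded multiple of the negative part of $\CC$ shows that the modification is never active. Testing the same solution with $(\CC+\delta\I)^{-1}$ gives the free energy inequality.

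Several ingredients are borrowed. The formal estimates are those of \cite{BLL}, and the lower bound for the logarithmic dissipation is from \cite{BB18}. Our use of the positive part is the case $\delta=0$ of the cut-off in \cite{BB11}. Removing a truncation afterwards by a weak maximum principle is Stampacchia's classical method; see \cite{Wachsmuth} for scalar parabolic equations and \cite{BCMR} for a recent application to a scalar unknown in a flow model. The chain rule is a variant of known results \cite{AL,Porretta}. What we add is an extension of the model for which the a priori bounds and the weak maximum principle hold at the same time. All these ingredients are proved below, and only textbook results are quoted.

Section 2 fixes the notation and proves the chain rule. The theorem is formulated in Section 3 and proved in Section 4, except for the strong continuity of the velocity in time. That property is verified in Section 5, which also contains two complementary remarks.

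\section{Preliminaries}

We write $\Omega_t=\Omega\times(0,t)$ and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $C_w$ indicates weak continuity in time. The spaces $H$ and $V$ are the closures in $L^2$ and $H^1$ of the smooth, compactly supported, solenoidal vector fields. For $\vv\in V$ and $g\in H^1(\Omega)$ integration by parts gives
\begin{equation}\label{eq:ibp}
\iO\vv\cdot\na g\dx=0,\qquad \iO(\vv\cdot\na g)\,g\dx=0,\qquad \|\na\vv\|_2^2=2\|\mathrm D\vv\|_2^2 .
\end{equation}

Matrices carry the Frobenius product $\A:\B$ and norm $|\A|$, and $\na\A::\na\B=\sum_k\p_k\A:\p_k\B$. Let $\Sy$ be the space of symmetric $3\times3$ matrices and $\Sy_+$ the closed convex cone of positive semi-definite ones. Separating positive and negative eigenvalues, we write $\A\in\Sy$ as
\[
\A=\A^+-\A^-,\qquad \A^\pm\in\Sy_+,\qquad \A^+\A^-=\A^-\A^+=\mathbf 0 .
\]
Since $(\A^+-\B^+):(\A^--\B^-)=-\A^+:\B^--\B^+:\A^-\le0$, we have
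\[
|\A^+-\B^+|^2+|\A^--\B^-|^2\le|\A-\B|^2 .
\]
Hence $\A\mapsto\A^\pm$ is Lipschitz, and $\A^+$ is the point of $\Sy_+$ nearest to $\A$. As for any closed convex set, the distance $|\A^-|$ to $\Sy_+$ is a convex function of $\A$, and its square is $C^1$ with gradient $2(\A-\A^+)=-2\A^-$.

On any Euclidean space we use the convex function
\[
\Gamma(y)=\sqrt{1+|y|^2}-1,\qquad \Gamma'(y)=\frac{y}{\sqrt{1+|y|^2}} .
\]
Its gradient $\Gamma'$ is bounded by $1$ and has Lipschitz constant $1$.

The next lemma allows bounded nonlinear test functions in an equation with an integrable right-hand side, cf.\ \cite{AL,Porretta}.

\begin{Lemma}[Chain rule]\label{lem:chain}
Let $w\in C_w([0,T];L^2(\Omega)^n)\cap L^2(0,T;H^1(\Omega)^n)$, $f\in L^1(\Omega_T)^n$ and $J\in L^2(\Omega_T)^{n\times3}$ satisfy
\begin{equation}\label{eq:abstract}
\iO(w(t)-w(0))\cdot\psi\dx=\iQ f\cdot\psi-J:\na\psi\dxt
\end{equation}
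for all $t\in[0,T]$ and $\psi\in (H^1\cap L^\infty)(\Omega)^n$.
\begin{itemize}
\item[(i)] Then $w\in C([0,T];L^q(\Omega)^n)$ for $1\le q<2$.
\item[(ii)] Suppose that $w$ takes values in a closed convex set $Z\subset\R^n$, that $G$ is $C^1$ near $Z$, and that $G'$ is bounded and Lipschitz on $Z$. Then, for all $t\in[0,T]$,
\begin{equation}\label{eq:chain}
\iO G(w(t))-G(w(0))\dx=\iQ f\cdot G'(w)-J:\na\big(G'(w)\big)\dxt .
\end{equation}
\end{itemize}
\end{Lemma}

\begin{proof}
Reflect $w$ evenly and $f,J$ oddly at $t=T$, so that \eqref{eq:abstract} holds on $[0,2T]$. For $0<h<T$ write $g_h(t)=\frac1h\int_t^{t+h}g\,\mathrm d\tau$. Then $w_h$ is continuous in time with values in $H^1$, Lipschitz with values in $L^2$, and
\begin{equation}\label{eq:steklov}
\iO\p_tw_h\cdot\psi\dx=\iO f_h\cdot\psi-J_h:\na\psi\dx .
\end{equation}
As $h\to0$ we have $w_h\to w$ in $L^2(0,T;H^1)$, $f_h\to f$ in $L^1(\Omega_T)$, $J_h\to J$ in $L^2(\Omega_T)$, and $w_h(t)\rightharpoonup w(t)$ in $L^2$ for every $t$.

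(i) Test the equation for $y=w_h-w_k$ with $\Gamma'(y)$. This gives
\[
\int_0^T\Big|\td\iO\Gamma(y)\dx\Big|\,\mathrm dt\le\|f_h-f_k\|_{L^1(\Omega_T)}+\|J_h-J_k\|_{L^2(\Omega_T)}\|\na y\|_{L^2(\Omega_T)} .
\]
Since also $0\le\Gamma(y)\le|y|$, the function $\iO\Gamma(y)\dx$ tends to zero in $W^{1,1}(0,T)$ as $h,k\to0$, hence uniformly. By Jensen's inequality $(w_h)$ is Cauchy in $C([0,T];L^1)$, and its limit is $w$. Interpolation with $\sup_t\|w(t)\|_2<\infty$ proves (i).

(ii) The averages $w_h$ take values in $Z$. The choice $\psi=G'(w_h)$ in \eqref{eq:steklov} yields \eqref{eq:chain} for $(w_h,f_h,J_h)$. The left-hand side converges because $G$ is Lipschitz on $Z$ and $w_h\to w$ in $C([0,T];L^1)$. The functions $G'(w_h)$ tend to $G'(w)$ in $L^2(\Omega_T)$ and are bounded in $L^\infty(\Omega_T)$ and in $L^2(0,T;H^1)$. They therefore converge weakly-$*$ in both spaces, and the right-hand side converges too.
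\end{proof}

We also recall the usual compactness criterion.

\begin{Lemma}[Aubin-Lions-Simon, {\cite[Corollary 4]{Simon}}]\label{lem:als}
Let $X\subset Y\subset Y_1$ be continuously embedded Banach spaces, the first embedding being compact. Let $(z_m)$ be bounded in $L^p(0,T;X)$ and $(\p_tz_m)$ in $L^r(0,T;Y_1)$, where $r>1$. Then $(z_m)$ is relatively compact in $L^p(0,T;Y)$ if $1\le p<\infty$, and in $C([0,T];Y)$ if $p=\infty$.
\end{Lemma}

\section{Main result}

We use the solution class of \cite[Definition 3.1]{BLL}. From now on $s$ stands for $\tr\CC$, and $s_0=\tr\CC_0$.

\begin{tcolorbox}
\begin{Definition}\label{def:weak}
A pair $(\uu,\CC)$ is a weak solution of \eqref{eq:model}, \eqref{eq:bc} if, for all $1\le q<2$,
\begin{align*}
&\uu\in C_w([0,T];H)\cap L^2(0,T;V)\cap C([0,T];L^q)\cap W^{1,\frac43}(0,T;V^*),\\
&\CC\in C_w([0,T];L^2)\cap L^2(0,T;H^1)\cap L^4(\Omega_T)\cap C([0,T];L^q)\cap W^{1,\frac43}(0,T;H^{-1}),
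\end{align*}
so that $\chi(s)\CC\in L^{\frac43}(\Omega_T)$ and $\Phi(s)\in L^2(\Omega_T)$, and if for every $t\in(0,T]$
\begin{align}
&\iO\uu(t)\cdot\vv(t)-\uu_0\cdot\vv(0)\dx\nonumber\\
&\qquad=\iQ\uu\cdot\p_t\vv-(\uu\cdot\na)\uu\cdot\vv-(\eta\Du+s\CC):\na\vv\dxt,\label{eq:weak1}\\
&\iO\CC(t):\DD(t)-\CC_0:\DD(0)\dx\nonumber\\
&\qquad=\iQ\CC:\p_t\DD-(\uu\cdot\na)\CC:\DD-\e\na\CC::\na\DD\dxt\nonumber\\
&\qquad\quad+\iQ\big[(\na\uu)\CC+\CC(\na\uu)^\top+\Phi(s)\I-\chi(s)\CC\big]:\DD\dxt\label{eq:weak2}
\end{align}
for all solenoidal $\vv\in C^\infty([0,T];C_c^\infty(\Omega)^3)$ and all $\DD\in C^\infty([0,T]\times\overline\Omega)^{3\times3}$.
\end{Definition}
\end{tcolorbox}

\begin{tcolorbox}
\begin{Theorem}[Existence of weak dissipative solutions]\label{thm:main}
Let $a\ge0$, $T>0$, $\uu_0\in H$ and $\CC_0\in L^2(\Omega;\Sy_+)$. Then \eqref{eq:model}, \eqref{eq:bc} has a weak solution with the following properties.

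\smallskip
{\rm(i)} For every $t\in[0,T]$ the tensor $\CC(t)$ is symmetric positive semi-definite a.e.\ in $\Omega$, and
\begin{align}
&\iO\frac12|\uu(t)|^2+\frac14s(t)^2\dx+\iQ\eta|\Du|^2+\frac\e2|\na s|^2+\frac12s^4+\frac a2s^3\dxt\nonumber\\
&\qquad\le\iO\frac12|\uu_0|^2+\frac14s_0^2\dx+\frac32\iQ s^2+as\dxt.\label{eq:energy}
\end{align}

{\rm(ii)} Assume also that $\CC_0$ is positive definite a.e.\ and $\tr\log\CC_0\in L^1(\Omega)$. Then $\CC(t)$ is positive definite a.e.\ in $\Omega$ for every $t\in[0,T]$,
\begin{equation}\label{eq:logreg}
\tr\log\CC\in L^\infty(0,T;L^1)\cap L^2(0,T;H^1),\qquad a\tr(\CC^{-1}),\ s\tr(\CC^{-1})\in L^1(\Omega_T),
\end{equation}
and for every $t\in[0,T]$
\begin{align}
&\iO\frac12|\uu(t)|^2+\frac14s(t)^2-\frac12\tr\log\CC(t)\dx\nonumber\\
&\quad+\iQ\eta|\Du|^2+\frac\e2|\na s|^2+\frac\e6|\na\tr\log\CC|^2+\frac12\chi(s)\tr(\TT+\TT^{-1}-2\I)\dxt\nonumber\\
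&\qquad\le\iO\frac12|\uu_0|^2+\frac14s_0^2-\frac12\tr\log\CC_0\dx.\label{eq:free}
\end{align}
\end{Theorem}
\end{tcolorbox}

\begin{Remark}
Theorem 3.2 of \cite{BLL} assumes a $C^{2,\beta}$ boundary and a positive definite $\CC_0$, states the inequalities for almost every $t$, and asserts (ii) only for $a>0$. For $a=0$, definiteness and the decay of the free energy were observed numerically in \cite[Section 7]{BLL}.
\end{Remark}

\begin{Remark}\label{rem:misprints}
We have corrected three slips in the arXiv text of \cite{BLL}. The test fields in \eqref{eq:weak1} must be solenoidal, since the pressure is absent. The stretching terms in \eqref{eq:weak2} are missing from the definition there, although they are treated in the proof. Finally, the last integral in \eqref{eq:energy} is printed there with the prefactor $\frac12$, which omits $\tr\I=3$. That version is false, see Remark \ref{rem:three}. The free energy inequality \eqref{eq:free} is exactly the one in \cite{BLL}.
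\end{Remark}

\section{Existence of weak solutions}

For an indefinite tensor the coefficient $\chi(\tr\CC)$ may vanish while $\CC$ is large. We therefore replace the trace in the relaxation terms by the sum of the moduli of the eigenvalues,
\[
\rho=\tr\CC^++\tr\CC^-,\qquad |\CC|\le\rho\le\sqrt3\,|\CC|,
\]
and we let the flow stretch only the positive part of $\CC$. The modified system for $\uu$ and the $\Sy$-valued unknown $\CC$ is
\begin{tcolorbox}
\begin{equation}\label{eq:modified}
\begin{aligned}
\p_t\uu+(\uu\cdot\na)\uu&=\dv(\eta\Du+s\CC^+)-\na p,\qquad\dv\uu=0,\\
\p_t\CC+(\uu\cdot\na)\CC&=\e\Delta\CC+\FF,\\
\FF&:=(\na\uu)\CC^++\CC^+(\na\uu)^\top+\Phi(\rho)\I-\chi(\rho)\CC .
\end{aligned}
\end{equation}
\end{tcolorbox}
\noindent
It coincides with \eqref{eq:model} when $\CC\in\Sy_+$. The construction rests on three pointwise relations, valid for every $\CC\in\Sy$:
\begin{align}
\FF:\tfrac12s\I&=s\CC^+:\na\uu+\tfrac32\Phi(\rho)s-\tfrac12\chi(\rho)s^2,\label{eq:F1}\\
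\FF:\CC&=2\Du:(\CC^+)^2+\Phi(\rho)s-\chi(\rho)|\CC|^2\le2|\Du|^2+\Phi(\rho)s-\tfrac12|\CC|^4,\label{eq:F2}\\
\FF:\CC^-&=\Phi(\rho)\tr\CC^-+\chi(\rho)|\CC^-|^2\ge0 .\label{eq:F3}
\end{align}
The first is a direct computation, and the other two equalities use $\CC^+\CC^-=\mathbf 0$. The inequality in \eqref{eq:F2} follows from $\chi(\rho)\ge|\CC|^2$ and $2|\Du||\CC|^2\le2|\Du|^2+\frac12|\CC|^4$.

\subsection{Galerkin approximation and a priori estimates}

Put $\cH=H\times L^2(\Omega;\Sy)$ and $\cV=V\times H^1(\Omega;\Sy)$, so that $\cV\subset\cH\subset\cV^*$ with compact embeddings. The spectral theorem provides a basis $(\vv_j)$ orthogonal in both $H$ and $V$, and a scalar basis $(e_j)$ orthogonal in both $L^2(\Omega)$ and $H^1(\Omega)$. Let
\[
X_m=\operatorname{span}\{\vv_j: j\le m\}\times\operatorname{span}\{e_j\A: j\le m,\ \A\in\Sy\}.
\]
The orthogonal projection $P_m$ of $\cH$ onto $X_m$ is also orthogonal in $\cV$. We seek $z_m=(\uu_m,\CC_m)$ with values in $X_m$ such that $z_m(0)=P_m(\uu_0,\CC_0)$ and, for all $(\vv,\DD)\in X_m$,
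\begin{equation}\label{eq:galerkin}
\begin{aligned}
\td\iO\uu_m\cdot\vv\dx&=-\iO(\uu_m\cdot\na)\uu_m\cdot\vv+(\eta\Du_m+s_m\CC_m^+):\na\vv\dx,\\
\td\iO\CC_m:\DD\dx&=\iO\big(\FF_m-(\uu_m\cdot\na)\CC_m\big):\DD-\e\na\CC_m::\na\DD\dx .
\end{aligned}
\end{equation}
Here $s_m,\rho_m,\FF_m$ are formed from $z_m$. Since $H^1\subset L^6$, this is an ordinary differential equation with a locally Lipschitz right-hand side, so it has a local solution.

The pair $(\uu_m,\frac12s_m\I)$ lies in $X_m$. When we test with it, the transport terms vanish by \eqref{eq:ibp} and the elastic stress cancels by \eqref{eq:F1}:
\begin{equation}\label{eq:en1}
\td\iO\frac12|\uu_m|^2+\frac14s_m^2\dx+\iO\eta|\Du_m|^2+\frac\e2|\na s_m|^2+\frac12\chi(\rho_m)s_m^2\dx=\frac32\iO\Phi(\rho_m)s_m\dx .
\end{equation}
Testing with $(\mathbf 0,\CC_m)$ and using \eqref{eq:F2} gives
\begin{equation}\label{eq:en2}
\frac12\td\|\CC_m\|_2^2+\e\|\na\CC_m\|_2^2+\frac12\|\CC_m\|_4^4\le2\|\Du_m\|_2^2+\iO\Phi(\rho_m)s_m\dx .
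\end{equation}
Add $\eta/4$ times \eqref{eq:en2} to \eqref{eq:en1}. The viscous dissipation absorbs the velocity term on the right, and $|\Phi(\rho_m)s_m|\le c(1+|\CC_m|^2)$. By Gronwall's lemma $z_m$ exists on $[0,T]$, and
\begin{equation}\label{eq:bounds}
\sup_{t\le T}\|z_m(t)\|_{\cH}+\|z_m\|_{L^2(0,T;\cV)}+\|\CC_m\|_{L^4(\Omega_T)}\le c
\end{equation}
with $c$ independent of $m$.

\subsection{Compactness and limit passing}

By \eqref{eq:bounds} and interpolation, $\uu_m$ is bounded in $L^4(0,T;L^3)$. H\"older's inequality then bounds
\begin{equation}\label{eq:nonlin}
(\uu_m\cdot\na)z_m\ \text{ in }L^{\frac43}(0,T;L^{\frac65}),\qquad s_m\CC_m^+\ \text{ in }L^2(\Omega_T),\qquad \FF_m\ \text{ in }L^{\frac43}(\Omega_T).
\end{equation}
As $P_m$ is a contraction on $\cV$, it follows from \eqref{eq:galerkin} that $\p_tz_m$ is bounded in $L^{\frac43}(0,T;\cV^*)$. Lemma~\ref{lem:als} yields a subsequence and a limit $z=(\uu,\CC)$ with
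\[
z_m\rightharpoonup z\ \text{ in }L^2(0,T;\cV),\qquad z_m\to z\ \text{ in }L^2(0,T;\cH)\cap C([0,T];\cV^*)\text{ and a.e.\ in }\Omega_T .
\]
In view of the uniform bounds, $z_m(t)\rightharpoonup z(t)$ in $\cH$ for every $t$, $\CC_m\to\CC$ in $L^3(\Omega_T)$, and
\[
z\in C_w([0,T];\cH)\cap W^{1,\frac43}(0,T;\cV^*),\qquad \CC\in L^4(\Omega_T),\qquad z(0)=(\uu_0,\CC_0).
\]

Each nonlinear term is either a continuous function of $\CC_m$ with at most cubic growth, or the product of a strongly and a weakly convergent sequence in $L^2(\Omega_T)$. Thus each converges weakly in $L^1(\Omega_T)$ to the same expression in $z$, and hence also weakly in the spaces listed in \eqref{eq:nonlin}. We integrate \eqref{eq:galerkin} in time, let $m\to\infty$, and use the density of $\bigcup_mX_m$ in $\cV$. For all $t\in[0,T]$ and $(\vv,\DD)\in\cV$ we obtain
\begin{align}
\iO(\uu(t)-\uu_0)\cdot\vv\dx&=-\iQ(\uu\cdot\na)\uu\cdot\vv+(\eta\Du+s\CC^+):\na\vv\dxt,\label{eq:lim1}\\
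\iO(\CC(t)-\CC_0):\DD\dx&=\iQ\big(\FF-(\uu\cdot\na)\CC\big):\DD-\e\na\CC::\na\DD\dxt.\label{eq:lim2}
\end{align}

\subsection{Positive semi-definiteness and the energy inequality}

Equation \eqref{eq:lim2} has the form \eqref{eq:abstract} with $w=\CC$ and $\R^n\cong\Sy$. Lemma \ref{lem:chain} gives $\CC\in C([0,T];L^q)$ for $q<2$ and, for every $G$ admissible there,
\begin{equation}\label{eq:renorm}
\iO G(\CC(t))\dx+\e\iQ\na\CC::\na\big(G'(\CC)\big)\dxt=\iO G(\CC_0)\dx+\iQ\FF:G'(\CC)\dxt .
\end{equation}
The transport term has dropped out by \eqref{eq:ibp}, because $(\uu\cdot\na)\CC:G'(\CC)=\uu\cdot\na\big(G(\CC)\big)$.

Choose $Z=\Sy$ and
\[
G(\A)=\Gamma(\A^-),\qquad G'(\A)=-\frac{\A^-}{\sqrt{1+|\A^-|^2}} .
\]
By Section 2, $G'$ is bounded and Lipschitz. Moreover $G$ is convex, being an increasing convex function of the distance to $\Sy_+$. Hence $(\A-\B):(G'(\A)-G'(\B))\ge0$, and taking difference quotients in $x$ gives $\na\CC::\na(G'(\CC))\ge0$ a.e. We also have $G(\CC_0)=0$, and $\FF:G'(\CC)\le0$ by \eqref{eq:F3}. Thus \eqref{eq:renorm} implies $\iO\Gamma(\CC^-(t))\dx\le0$, that is,
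\[
\CC(t)\in\Sy_+\quad\text{a.e.\ in }\Omega,\text{ for every }t\in[0,T].
\]

Consequently $\CC^+=\CC$ and $\rho=s\ge0$, so \eqref{eq:lim1} and \eqref{eq:lim2} are the equations of the original model. The latter holds trivially for antisymmetric $\DD$. Since $z\in W^{1,\frac43}(0,T;\cV^*)$, the product rule extends both to time-dependent test functions, which gives \eqref{eq:weak1} and \eqref{eq:weak2}.

Next we integrate \eqref{eq:en1} over $(0,t)$ and let $m\to\infty$. The initial energy and the right-hand side converge, because $z_m(0)\to z(0)$ in $\cH$ and $\CC_m\to\CC$ in $L^2(\Omega_T)$. On the left we use weak lower semicontinuity for the quadratic terms and Fatou's lemma for $\chi(\rho_m)s_m^2\ge0$. As $\rho=s$, the result is \eqref{eq:energy}.

\subsection{Positive definiteness and the free energy inequality}

Let $\ell=\log\det\CC\in[-\infty,\infty)$, which equals $\tr\log\CC$ where $\CC$ is definite, and assume $\ell(0)\in L^1(\Omega)$. For $0<\delta\le1$ put
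\[
\ell_\delta=\log\det(\CC+\delta\I),\qquad \RR_\delta=(\CC+\delta\I)^{-1}.
\]
Looking at eigenvalues, we see that $\ell\le\ell_\delta\le s$ and $|\CC\RR_\delta|\le\sqrt3$, and that $\ell_\delta\to\ell$ pointwise as $\delta\to0$.

The function $G(\A)=-\log\det(\A+\delta\I)$ is admissible in \eqref{eq:renorm} with $Z=\Sy_+$, and $G'(\CC)=-\RR_\delta$. From $\p_k\RR_\delta=-\RR_\delta(\p_k\CC)\RR_\delta$ and $(\tr\A)^2\le3|\A|^2$ we get
\[
-\na\CC::\na\RR_\delta=\sum_k\big|\RR_\delta^{1/2}(\p_k\CC)\RR_\delta^{1/2}\big|^2\ge\frac13\sum_k\big(\tr(\RR_\delta\,\p_k\CC)\big)^2=\frac13|\na\ell_\delta|^2 .
\]
Since $\CC$ and $\RR_\delta$ commute, $\FF:\RR_\delta=\Phi(s)\tr\RR_\delta-(\chi(s)\I-2\na\uu):\CC\RR_\delta$. Therefore \eqref{eq:renorm} gives
\begin{align}
&-\iO\ell_\delta(t)\dx+\iQ\frac\e3|\na\ell_\delta|^2+\Phi(s)\tr\RR_\delta\dxt\nonumber\\
&\qquad\le-\iO\ell(0)\dx+\iQ\big(\chi(s)\I-2\na\uu\big):\CC\RR_\delta\dxt .\label{eq:logdelta}
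\end{align}
The right-hand side is bounded independently of $\delta$ and $t$. Using $|\ell_\delta|\le2s-\ell_\delta$, we conclude that
\[
\sup_{t\le T}\|\ell_\delta(t)\|_1+\|\na\ell_\delta\|_{L^2(\Omega_T)}\le c .
\]
Fatou's lemma yields $\|\ell(t)\|_1\le c$ for every $t$. In particular $\det\CC(t)>0$, so $\CC(t)$ is positive definite a.e.\ in $\Omega$.

Now let $\delta\to0$. By dominated convergence $\ell_\delta\to\ell$ in $L^1(\Omega)$ at every time and in $L^1(\Omega_T)$. By Poincar\'e's inequality $\ell_\delta$ is bounded in $L^2(0,T;H^1)$, so it converges weakly to $\ell$ in that space. Moreover $\RR_\delta\to\CC^{-1}$ and $\CC\RR_\delta\to\I$ a.e. We apply lower semicontinuity and Fatou's lemma on the left of \eqref{eq:logdelta}, and dominated convergence on the right. Since $\na\uu:\I=\dv\uu=0$, we arrive at
\begin{equation}\label{eq:log}
-\iO\ell(t)\dx+\iQ\frac\e3|\na\ell|^2+(s+a)\tr(\CC^{-1})\dxt\le-\iO\ell(0)\dx+3\iQ\chi(s)\dxt .
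\end{equation}
This completes the proof of \eqref{eq:logreg}. Finally, $\chi(s)=s(s+a)$ and $\TT=s\CC$ give
\[
\chi(s)\tr(\TT+\TT^{-1}-2\I)=s^4+as^3+(s+a)\tr(\CC^{-1})-6\chi(s).
\]
Hence the sum of \eqref{eq:energy} and one half of \eqref{eq:log} is \eqref{eq:free}.

\section{Time Continuity and Energy Equality}

\subsection{Time continuity of the velocity}

The only requirement of Definition \ref{def:weak} not yet checked is $\uu\in C([0,T];L^q)$ for $q<2$. It was not used above. For the Navier-Stokes equations continuity of this kind is classical, cf.\ \cite[Chapter 3]{Lions}. As no argument is given in \cite{BLL}, we derive it from Lemma \ref{lem:chain}(i) by a localization that removes the pressure.

Let $Ng=(4\pi|x|)^{-1}*g$ be the Newtonian potential of $g$ extended by zero. By the Calder\'on-Zygmund theorem, $N:L^p(\Omega)\to W^{2,p}(\Omega)$ is bounded for $1<p<\infty$, and $-\Delta Ng=g$; see \cite[Lemma 7.12 and Theorem 9.9]{GT}. Fix $\varphi\in C_c^\infty(\Omega)$ and set, for $\psi\in H^1(\Omega)^3$,
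\[
\cB\psi=\curl\big(\varphi N(\varphi\curl\psi)\big)=\curl\big(\varphi\curl N(\varphi\psi)-\varphi N(\na\varphi\times\psi)\big).
\]
The first expression shows that $\cB:H^1\to V$ is bounded and symmetric for the $L^2$ product. The second shows that $\cB$ extends boundedly to $L^p$ for $1<p<\infty$. Using $\curl\curl=-\Delta+\na\dv$, we find for $\vv\in V$, and by density for $\vv\in H$,
\[
\cB\vv=\varphi^2\vv+\cK\vv,\qquad
\cK\vv=\varphi\na N(\na\varphi\cdot\vv)+\na\varphi\times\curl N(\varphi\vv)-\curl\big(\varphi N(\na\varphi\times\vv)\big).
\]
The operator $\cK$ is bounded from $L^2$ to $H^1$, hence compact on $L^2$. As $\uu$ is weakly continuous, $\cK\uu\in C([0,T];L^2)$.

By the Riesz representation theorem there is $g\in L^2(0,T;H^1)$ such that
\[
\iO(\eta\Du+s\CC):\na\cB\psi\dx=\iO g\cdot\psi+\na g:\na\psi\dx\qquad\text{for all }\psi\in H^1(\Omega)^3 .
\]
Also $(\uu\cdot\na)\uu\in L^1(0,T;L^{\frac32})$. Taking $\vv=\cB\psi$ in \eqref{eq:lim1}, we see that $w=\cB\uu$ satisfies the assumptions of Lemma \ref{lem:chain} with $f=-\cB((\uu\cdot\na)\uu)-g$ and $J=\na g$. Thus $\varphi^2\uu=\cB\uu-\cK\uu\in C([0,T];L^1)$. The remainder obeys $\sup_t\|(1-\varphi^2)\uu(t)\|_1\le c\|1-\varphi^2\|_2$, which can be made arbitrarily small. Hence $\uu\in C([0,T];L^1)$, and interpolation gives all $q<2$. The proof of Theorem \ref{thm:main} is complete. \qed

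\subsection{Two remarks on the energy balance}

The following observations are not part of the proof.

\begin{Remark}\label{rem:equality}
By density, every weak solution with values $\CC\in\Sy_+$ satisfies \eqref{eq:lim2}, hence \eqref{eq:renorm}. Take $G(\A)=k^2\Gamma(\A/k)$ and let $k\to\infty$. We have $0\le G(\A)\le\frac12|\A|^2$ and $|G'(\A)|\le|\A|$, the Hessians tend boundedly to the identity, and $|\FF||\CC|\in L^1(\Omega_T)$. Dominated convergence gives
\[
\frac12\|\CC(t)\|_2^2+\e\iQ|\na\CC|^2\dxt=\frac12\|\CC_0\|_2^2+\iQ\FF:\CC\dxt\qquad\text{for all }t\in[0,T].
\]
In particular $\CC\in C([0,T];L^2)$. In \cite[Theorem 3.6]{BLL} the energy equality for $\CC$ is obtained under an additional Serrin-type condition.
\end{Remark}

\begin{Remark}\label{rem:three}
The factor $\frac32$ in \eqref{eq:energy} cannot be replaced by $\frac12$. Let $\uu_0=\mathbf 0$ and $\CC_0=\I/\sqrt3$, and suppose that some weak solution with $\CC\in\Sy_+$ satisfies the inequality with $\frac12$ for a.e.\ $t$. Subtract \eqref{eq:weak2} with $\DD=\frac{\sqrt3}2\I$ and drop the term with $\na s$. Since $\CC_0:\Du=0$, we obtain
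\begin{align*}
&\iO\frac12|\uu(t)|^2+\frac14\big(s(t)-\sqrt3\big)^2\dx+\iQ\eta|\Du|^2+\frac12(s+a)(s^2-3)(s-\sqrt3)+\chi(s)\dxt\\
&\qquad\le-\sqrt3\iQ(\CC-\CC_0):\Du\dxt .
\end{align*}
All terms on the left are non-negative, so Young's inequality gives $\iQ s^2\dxt\le\frac3{4\eta}\iQ|\CC-\CC_0|^2\dxt$. Divide by $t$ and let $t\to0$. By Remark \ref{rem:equality} this leads to $3|\Omega|\le0$, a contradiction.
\end{Remark}

\section{Conclusion}

The existence theorem for the three-dimensional Peterlin model follows from one Galerkin limit, the algebraic relations \eqref{eq:F1}--\eqref{eq:F3}, and two choices of $G$ in \eqref{eq:renorm}. Positivity is proved for the weak solution itself, so classical solutions of the tensor equation are never needed. For the same reason the argument works on Lipschitz domains. It also gives positive definiteness and the free energy inequality in the case $a=0$.

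\end{document}
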